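\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\step}[1]{\smallskip\noindent{\sc $\diamond$ Step #1.}}

\title[Stability of the whole spectrum in rough domains]{Stability of the whole Dirichlet and Neumann spectrum in rough domains: the exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the $n$-th eigenvalue of the Dirichlet and of the Neumann Laplacian responds to a perturbation of size $\delta$ in the Hausdorff distance, jointly in $n$ and $\delta$. In sufficiently flat Reifenberg domains of $\R^N$ the largest relative variation is $\delta+\min\{\delta n^{1/N},n^{-1/N}\}$, up to an arbitrarily small loss in the exponent. The spectrum as a whole is therefore H\"older continuous with critical exponent $1/2$, although on average over $n$ every exponent below $1$ is admissible. Without flatness, the upper bounds hold with a smaller exponent in all NTA domains. In Lipschitz domains the two boundary conditions behave differently: the exponent is $1$ for the Dirichlet problem and, if $N\ge3$, it is $1/2$ for the Neumann problem. The lower bounds come from waves trapped by an almost flat boundary.
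\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $\Omega\subseteq\R^N$, $N\ge2$, be a bounded open set. For all the sets considered below, the Dirichlet and the Neumann Laplacian have discrete spectra
$$
0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots\qquad\text{and}\qquad 0=\mu_1(\Omega)\le\mu_2(\Omega)\le\dots,
$$
listed with multiplicity. In statements that apply to both problems we write $\nu_n$ for $\lambda_n$ or $\mu_n$. We compare the eigenvalues $\nu_n^a$ and $\nu_n^b$ of two sets that are close in the Hausdorff distance $d_H$, in the sense that
\begin{equation}\label{close}
\max\{d_H(\Omega_a,\Omega_b),\,d_H(\Omega_a^c,\Omega_b^c)\}\le\delta .
\end{equation}

A classical theorem of Courant \cite[Chapter VI]{CH} says that a deformation which is small in $C^1$ changes every eigenvalue by a small percentage, which does not depend on $n$. When only \eqref{close} is known, the available estimates have the form
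\begin{equation}\label{known}
|\nu_n^a-\nu_n^b|\le C_n\,\delta^\alpha .
\end{equation}
See Davies \cite{Da} for the Dirichlet problem under a Hardy inequality, and Burenkov and Davies \cite{BD} and Burenkov and Lamberti \cite{BL} for boundaries that are locally graphs. Lemenant, Milakis and Spinolo \cite{LMS} proved \eqref{known} for both problems and every $\alpha<1$ in sufficiently flat Reifenberg domains whose boundary has finite measure. Their bound on the relative error is of order $n^2\delta^\alpha$ or larger, and it requires $\delta\le\delta_0(n)$. In uniform domains, convergence without a rate was established by Hinz, Rozanova-Pierrat and Teplyaev \cite{HRT}.

Estimates of this kind describe the bottom of the spectrum. Here we ask what remains of Courant's theorem, which describes all of it. The answer has three parts.

First, the spectrum is stable as a whole. The relative error is bounded by a power of $\delta$ uniformly in $n$, and this requires neither flatness nor a bound on the measure of the boundary.

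Second, in Reifenberg-flat domains we identify the modulus of continuity in both variables. It is
\begin{equation}\label{omega}
\omega(\delta,n):=\delta+\min\{\delta\,n^{1/N},\,n^{-1/N}\}.
\end{equation}
For small $\delta$ its maximum over $n$ is of order $\delta^{1/2}$, and it is reached for $n\approx\delta^{-N/2}$.

Third, the exponent $1/2$ does not improve as the domains become flatter. For a fixed eigenvalue, flat Reifenberg domains are almost as good as Lipschitz domains, and the Neumann problem is as stable as the Dirichlet problem. For the whole spectrum both statements turn out to be false.

We work with three classes of sets. The first comes from Jerison and Kenig \cite{JK} and Jones \cite{Jo}, and the second is the one used in \cite{LMS}.

\begin{defin}\label{defs}
Let $\Omega\subseteq\R^N$ be nonempty, bounded and open, and let $d(x):=\operatorname{dist}(x,\partial\Omega)$.

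\noindent a) $\Omega$ is a $(K,r_0)$-NTA domain if the following hold.
\begin{itemize}
\item For $z\in\partial\Omega$ and $r\le r_0$, each of $B(z,r)\cap\Omega$ and $B(z,r)\setminus\Omega$ contains a ball of radius $r/K$.
\item Any $x,y\in\Omega$ with $|x-y|\le r_0$ are joined in $\Omega$ by a curve of length at most $K|x-y|$ whose points $w$ satisfy $Kd(w)\ge\min\{|w-x|,|w-y|\}$.
\end{itemize}
b) $\Omega$ is $(\varepsilon,r_0)$-Reifenberg-flat, $0<\varepsilon<1/2$, if the following hold for every $z\in\partial\Omega$.
\begin{itemize}
\item For $r\le r_0$, some hyperplane $P(z,r)\ni z$ satisfies $d_H(\partial\Omega\cap B(z,r),P(z,r)\cap B(z,r))\le\varepsilon r$.
\item For $r=r_0$, the two components of $B(z,r)\cap\{\operatorname{dist}(\cdot,P(z,r))\ge2\varepsilon r\}$ lie one in $\Omega$ and one in $\Omega^c$.
\end{itemize}
c) $\Omega$ is $(L,r_0)$-Lipschitz if in each ball $B(z,r_0)$, $z\in\partial\Omega$, it agrees, after a rotation, with the epigraph of an $L$-Lipschitz function.
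\end{defin}

Lipschitz domains and sufficiently flat Reifenberg domains are NTA, and so is the von Koch snowflake. In NTA domains $1+\nu_n$ is comparable to $n^{2/N}$ (Proposition \ref{weyl}), so the following are estimates on the relative error.

\begin{theo}[Stability of the whole spectrum]\label{upper}
Given $K$, there is $\alpha=\alpha(N,K)\in\,]0,1[$ with the following property. If $\Omega_a,\Omega_b\subseteq B(0,R)$ are $(K,r_0)$-NTA domains satisfying \eqref{close}, then for both boundary conditions and every $n\ge1$
\begin{align}
|\nu_n^a-\nu_n^b|&\le C\,n^{2/N}\,\omega(\delta,n)^\alpha,\label{each}\\
\frac1n\sum_{j=n}^{2n}|\nu_j^a-\nu_j^b|&\le C\,n^{2/N}\,\delta^\alpha,\label{mean}
\end{align}
where $C=C(N,K,r_0,R)$.

Moreover, for every $\alpha\in\,]0,1[$ there is $\varepsilon=\varepsilon(N,\alpha)$ such that \eqref{each} and \eqref{mean} hold for $(\varepsilon,r_0)$-Reifenberg-flat domains in $B(0,R)$, with $C=C(N,\alpha,r_0,R)$.
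\end{theo}

Our main result is that the modulus \eqref{omega} cannot be improved by a power in any range of $n$ and $\delta$.

\begin{theo}[Optimality in Reifenberg-flat domains]\label{lower}
Let $N\ge2$ and $\varepsilon\in\,]0,1/2[$, and fix either boundary condition. There are positive constants $r_0,R,c,m_0$, depending on $N$ and $\varepsilon$, with the following property. For all integers $m\ge m_0$ and all $\delta\in\,]0,1]$ there are two $(\varepsilon,r_0)$-Reifenberg-flat domains $\Omega_a,\Omega_b\subseteq B(0,R)$ satisfying \eqref{close}, and an index $n\in[m,2m]$, such that
\begin{equation}\label{below}
|\nu_n^a-\nu_n^b|\ge c\,n^{2/N}\Big(\delta+\frac{\min\{\delta\,n^{1/N},\,n^{-1/N}\}}{(\log n)^N}\Big).
\end{equation}
Both domains are images of one fixed smooth convex domain under smooth $(1+\varepsilon)$-bi-Lipschitz diffeomorphisms of $\R^N$.
\end{theo}

In Lipschitz domains the answer depends on the boundary condition.

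\begin{theo}[Lipschitz domains]\label{lip}
Let $\Omega_a,\Omega_b\subseteq B(0,R)$ be $(L,r_0)$-Lipschitz domains satisfying \eqref{close}. With $C=C(N,L,r_0,R)$ we have, for every $n\ge1$,
\begin{align}
|\lambda_n^a-\lambda_n^b|&\le C\,n^{2/N}\,\delta,\label{lipD}\\
|\mu_n^a-\mu_n^b|&\le C\,n^{2/N}\big(\delta+\min\{\delta\,n^{1/N},\,n^{-1/N}\log(1+n)\}\big).\label{lipN}
\end{align}
If $N\ge3$, then for every $L>0$ the lower bound of Theorem \ref{lower} holds for the Neumann problem within the class of $(L,r_0)$-Lipschitz domains, with $r_0,R,c,m_0$ depending on $N$ and $L$.
\end{theo}

We add four comments.
\begin{enumerate}
\item Let $S(\delta)$ be the supremum of $n^{-2/N}|\nu_n^a-\nu_n^b|$ over all $n$ and over all pairs in a given class that satisfy \eqref{close}. Take $r_0$ small and $R$ large. Choosing $m\approx\delta^{-N/2}$ we obtain, for small $\delta$,
$$
\begin{array}{ll}
c\,\delta^{1/2}|\log\delta|^{-N}\le S(\delta)\le C\delta^{\alpha/2}&\text{(Reifenberg-flat, both problems)},\\[2pt]
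c\,\delta^{1/2}|\log\delta|^{-N}\le S(\delta)\le C\delta^{1/2}|\log\delta|^{1/2}&\text{(Lipschitz, Neumann, $N\ge3$)},\\[2pt]
c\,\delta\le S(\delta)\le C\delta&\text{(Lipschitz, Dirichlet)}.
\end{array}
$$
In the first line $\alpha\to1$ as $\varepsilon\to0$.
\item In the flat case, \eqref{mean} shows that the indices responsible for the exponent $1/2$ are rare. In any block $[n,2n]$, the proportion of indices with relative error above $t\delta^\alpha$ is at most $C/t$.
\item The upper bounds combine known techniques, which we credit in the outline. In particular, \eqref{lipD} and the first alternative in \eqref{lipN} follow from the deformation method of \cite{CH,BD,BL} once the dependence on $n$ is tracked. We know of no earlier lower bound like \eqref{below}.
\item Our bounds determine the exponents, but they do not match exactly. The gap is an arbitrarily small power in Reifenberg-flat domains and a power of a logarithm in Lipschitz domains. We also do not know whether \eqref{lipN} is optimal when $N=2$.
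\end{enumerate}

\subsection{Outline}
Write $k\approx n^{1/N}$ for the frequency. The proofs have four ingredients.
\begin{enumerate}
\item[(i)] If $\delta k$ is small, we transplant eigenfunctions from one domain to the other with a partition of unity, as in \cite{LMS}. The error is the energy in a boundary layer of width $\delta$. We show that this is a fraction $(\delta k)^\alpha$ of the total; for the Dirichlet problem compare \cite{Da}. We use Widman's hole filling \cite{Wi} in NTA domains, and the translation method of Nirenberg and Savar\'e \cite{Sa} in flat domains.
\item[(ii)] If $k$ is large, both eigenvalues are close to the value predicted by Weyl's law. We use the remainder estimate of Courant \cite{Co}, which was extended to rough boundaries in \cite{La,NS}.
\item[(iii)] For the lower bounds we place about $(k/\log k)^{N-1}$ identical traps, of size about $k^{-1}\log k$, on a flat face. They produce a cluster of eigenvalues which is almost as large as Weyl's law allows. Moving the boundary by about $k^{-2}\log k$ shifts the frequency of the cluster by $1$, and the cluster is too large for this shift to be absorbed by relabelling the eigenvalues.
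\item[(iv)] It remains to build traps with an almost flat boundary. In the Reifenberg class we use the bouncing ball modes of an ellipsoid \cite{KR,BCGLL,CP}, and we turn the two mirrors towards each other by the logarithmic spirals of John \cite{John}. In the Lipschitz class we use the surface waves carried by a rigid grating \cite{BS}, which we close up into a ring. Circular arrays of obstacles are known to produce a similar near-trapping \cite{EP}.
\end{enumerate}
Section \ref{s:pre} collects the facts we need on NTA domains. Section \ref{s:red} contains two reduction lemmas, one for the upper bounds and one for the lower bounds. The upper bounds are proved in Section \ref{s:up}, and the traps are constructed in Sections \ref{s:reif} and \ref{s:neu}.

\subsection{Notation}
The letters $C$ and $c$ denote positive constants that may change from one occurrence to the next. They never depend on $n$, on $\delta$ or on a frequency. We assume $r_0\le1$ and $K\ge2$, and we write $\|\cdot\|$ for the $L^2$ norm.

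\noindent $\HH$: the half-space $\{x_N>0\}$.\\
$\Omega(s)$: the layer $\{x\in\Omega:\ d(x)<s\}$.\\
$V(\Omega)$: the space $H^1_0(\Omega)$ in the Dirichlet case and $H^1(\Omega)$ in the Neumann case.\\
$E(s),M(s),G(s)$: the integrals over $\Omega(s)$ of $|\nabla u|^2$, $u^2$ and $(\Delta u)^2$, for a given function $u$.\\
$\NN(k)$: the number of indices $n$ with $\nu_n<k^2$.\\
$c_N$: the Weyl constant $(2\pi)^{-N}|B(0,1)|$.

\section{Preliminary results}\label{s:pre}
The following geometric facts are taken from \cite{LMS2}.

\begin{prop}[\cite{LMS2}]\label{geom}
Let $\Omega$ be $(\varepsilon,r_0)$-Reifenberg-flat with $\varepsilon\le1/600$. Then the second condition in Definition \ref{defs} b) holds for every $r\le r_0$, and $\Omega$ is a $(K,r_0/7)$-NTA domain with an absolute constant $K$.
\end{prop}

In the rest of this section $\Omega\subseteq B(0,R)$ is a $(K,r_0)$-NTA domain. When it is Reifenberg-flat, we decrease $r_0$ so that both definitions hold with the same radius.

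\begin{lem}\label{meas}
There are $\sigma\in\,]0,1[$ and $C$, depending on $N$ and $K$, such that
\begin{equation}\label{e:meas}
|\Omega(s)\cap B(z,r)|\le C(s/r)^\sigma r^N\qquad\text{for }z\in\partial\Omega,\ 0<s\le r\le r_0 .
\end{equation}
If $\Omega$ is $(\varepsilon,r_0)$-Reifenberg-flat, any $\sigma<1$ is admissible provided $\varepsilon\le\varepsilon(N,\sigma)$. In both cases $|\Omega(s)|\le Cs^\sigma$ for all $s>0$, with $C$ depending also on $r_0$ and $R$.
\end{lem}

\begin{proof}
By the first NTA condition there is an integer $l=l(N,K)$ with the following property: when a cube of side at most $r_0$ is split into $l^N$ equal cubes, one of them misses $\partial\Omega$. Hence $\partial\Omega\cap B(z,2r)$ is covered by $C(l^N-1)^j$ cubes of side $l^{-j}r$. This gives \eqref{e:meas} with $l^{N-\sigma}=l^N-1$.

In the flat case $\partial\Omega\cap B(z,r)$ is covered by $C(N)\varepsilon^{1-N}$ balls of radius $\varepsilon r$ centred on $\partial\Omega$. We fix $\varepsilon$ so that this number is at most $\varepsilon^{\sigma-N}$, and iterate. The last assertion follows by covering $\partial\Omega$ with balls of radius $r_0/2$.
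\end{proof}

For $z\in\partial\Omega$ and $\rho\le r_0$, choose a ball of radius $\rho/K$ in $\Omega\cap B(z,\rho)$, and let $D(z,\rho)$ be the concentric ball of half the radius. On $D(z,\rho)$ we have $\rho/2K\le d<\rho$. Given $u\in V(\Omega)$, let $m(z,\rho)$ be the mean of $u$ over $D(z,\rho)$ in the Neumann case, and $0$ in the Dirichlet case.

\begin{lem}\label{poinc}
There are $\Lambda\ge10$ and $C$, depending on $N$ and $K$, such that for $u\in V(\Omega)$, $z\in\partial\Omega$ and $\rho\le r_0/\Lambda$
\begin{equation}\label{P1}
\int_{\Omega\cap B(z,8\rho)}|u-m(z,\rho)|^2\le C\rho^2\int_{\Omega\cap B(z,\Lambda\rho)}|\nabla u|^2 .
\end{equation}
Let moreover $0<\tau\le1/4K$, and let $W$ be equal to $\tau^\sigma$ on $\Omega(\tau\rho)$ and to $1$ elsewhere. Then, with $C$ independent of $\tau$,
\begin{equation}\label{P2}
\int_{\Omega\cap B(z,8\rho)\cap\{d\ge\rho/2K\}}|u-m(z,\rho)|^2\le C\rho^2\int_{\Omega\cap B(z,\Lambda\rho)}W|\nabla u|^2 .
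\end{equation}
\end{lem}

\begin{proof}
We claim that for a.e. $x\in\Omega\cap B(z,8\rho)$
\begin{equation}\label{riesz}
|u(x)-m(z,\rho)|\le C\int_{\Omega\cap B(z,\Lambda\rho)}|x-w|^{1-N}|\nabla u(w)|\,dw .
\end{equation}
In the Dirichlet case, the extension of $u$ by zero vanishes on a ball of radius $\rho/K$ inside $B(z,8\rho)$. So \eqref{riesz} is the usual potential estimate in a convex set \cite[Lemma 7.16]{GT}.

In the Neumann case, join $x$ to the centre $y$ of $D(z,\rho)$ by a curve as in Definition \ref{defs}. Since $d(y)\ge\rho/K$, all its points satisfy $c|w-x|\le d(w)\le C\rho$. Among the Whitney cubes of $\Omega$ that meet the curve, select distinct cubes $Q_0\ni x,\dots,Q_l\ni y$ such that consecutive ones touch. The dilated cubes $Q_j^*=\frac98Q_j$ lie in $\Omega\cap B(z,\Lambda\rho)$ and have bounded overlap, and $|w-x|\le C\operatorname{diam}Q_j$ for $w\in Q_j^*$. Consecutive sets in the list $Q_0^*,\dots,Q_l^*,D(z,\rho)$ share a fixed proportion of their volumes. We apply the potential estimate in $Q_0^*$, compare consecutive means by the $L^1$ Poincar\'e inequality, and add up. This gives \eqref{riesz}.

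Young's inequality now yields \eqref{P1}. For \eqref{P2}, we treat in the same way the part of the integral in \eqref{riesz} where $d(w)\ge\tau\rho$. On the remaining part $|x-w|\ge\rho/4K$. By \eqref{e:meas} and the Cauchy--Schwarz inequality, the square of that part is at most $C\rho^{2-N}\tau^\sigma\int_{\Omega(\tau\rho)\cap B(z,\Lambda\rho)}|\nabla u|^2$, and we integrate in $x$.
\end{proof}

Next we modify $u$ near the boundary, following \cite{LMS}. Fix $\rho\le r_0/\Lambda$ and a maximal $\rho$-separated set $\{z_i\}_{i\ge1}\subseteq\partial\Omega$. Put
$$
\psi_i(x):=\min\{1,(3-|x-z_i|/\rho)_+\},\qquad \theta_i:=\frac{\psi_i}{\max\{1,\sum_j\psi_j\}},\qquad\theta_0:=1-\sum_{i\ge1}\theta_i .
$$
These functions take values in $[0,1]$ and have gradients bounded by $C/\rho$. The function $\theta_i$ vanishes outside $B_i:=B(z_i,3\rho)$, and $\theta_0$ vanishes on $\{d\le\rho\}$. With $m_i:=m(z_i,\rho)$ we define
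$$
T_\rho u:=\mathbf 1_\Omega\,\theta_0u+\sum_{i\ge1}m_i\theta_i\in H^1(\R^N).
$$
The map $T_\rho$ is linear, and $T_\rho u=u$ on $\Omega\setminus\Omega(3\rho)$.

\begin{lem}\label{lemT}
For $u\in V(\Omega)$, $0<\tau\le1/4K$ and $0<s\le\rho$ we have
\begin{align}
\int_\Omega|u-T_\rho u|^2&\le C\rho^2E(\Lambda\rho),\label{T1}\\
\int_{\Omega(3\rho)\cup\{d<\rho\}}|\nabla T_\rho u|^2&\le C\big(E(\Lambda\rho)-E(\tau\rho)+\tau^\sigma E(\tau\rho)\big),\label{T2}\\
M(s)&\le C(s/\rho)^\sigma\big(M(\rho)-M(\rho/2K)\big)+C\rho^2E(\Lambda\rho).\label{T3}
\end{align}
\end{lem}

\begin{proof}
The balls $B(z_i,\Lambda\rho)$ have bounded overlap, and $u-T_\rho u=\sum_{i\ge1}\theta_i(u-m_i)$ in $\Omega$. So \eqref{T1} follows from \eqref{P1}.

At the points of $B_i$ that belong to $\Omega\cup\{d<\rho\}$ we have
$$
\nabla T_\rho u=\theta_0\nabla u+(u-m_i)\nabla\theta_0+\sum_{j\ge1}(m_j-m_i)\nabla\theta_j,
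$$
where the first two terms vanish on $\{d<\rho\}$. If $B_j$ meets $B_i$, then $D(z_j,\rho)\subseteq B(z_i,8\rho)$ and $|m_j-m_i|^2\le C\rho^{-N}\int_{D(z_j,\rho)}|u-m_i|^2$. Summing \eqref{P2} over $i$ bounds the contribution of $\bigcup_iB_i$ to \eqref{T2}. On the rest of $\Omega(3\rho)$ we have $T_\rho u=u$ and $d>\rho$, so \eqref{T2} follows.

Finally, $|T_\rho u|^2\le\sum_im_i^2\theta_i$ on $\Omega(s)$. By \eqref{e:meas}, the integral of this function over $\Omega(s)$ is at most $C(s/\rho)^\sigma\sum_i\int_{D(z_i,\rho)}u^2$. Together with \eqref{T1} this gives \eqref{T3}.
\end{proof}

We end with Courant's remainder estimate. We include the proof because we need constants that are uniform in the domain.

\begin{prop}\label{weyl}
Assume that $|\Omega(s)|\le As^\alpha$ for all $s>0$, where $0<\alpha\le1$. Let $e_\alpha(k):=k^{-\alpha}$ if $\alpha<1$, and $e_1(k):=k^{-1}\log(1+k)$. For both boundary conditions the spectrum is discrete, and
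\begin{equation}\label{W1}
\big|\NN(k)-c_N|\Omega|k^N\big|\le Ck^Ne_\alpha(k)\qquad\text{for }k\ge1 .
\end{equation}
Consequently $cn^{2/N}\le1+\nu_n\le Cn^{2/N}$ and
\begin{equation}\label{W2}
\big|\nu_n-(n/c_N|\Omega|)^{2/N}\big|\le Cn^{2/N}e_\alpha(n^{1/N})\qquad\text{for }n\ge1 .
\end{equation}
The constants depend only on $N,K,r_0,R,A,\alpha$.
\end{prop}

\begin{proof}
Let $\rho=c_0/k$ with $c_0$ small, and let $\mathcal W$ be the family of dyadic Whitney cubes of $\Omega$ that meet $\{d\ge\rho\}$. They cover $\Omega\setminus\Omega(\rho)$. Their sides $\ell$ are at least $c\rho$, and at most $C\ell^{\alpha-N}$ of them have side $\ell$. On each cube, both counting functions equal $c_N(\ell k)^N+O((\ell k)^{N-1})$. Their sums over $\mathcal W$ are therefore $c_N|\Omega|k^N+O(k^Ne_\alpha(k))$. Dirichlet bracketing gives the lower bound in \eqref{W1}.

For the upper bound it suffices to treat the Neumann problem. We impose two sets of linear conditions on $u\in H^1(\Omega)$. On each $Q\in\mathcal W$, we require $u$ to be orthogonal to the Neumann eigenfunctions of $Q$ with eigenvalue at most $k^2$. We also require all the means $m_i$ to vanish. The second set has at most $C\rho^{\alpha-N}$ conditions, because the balls $D(z_i,\rho)\subseteq\Omega(\rho)$ have bounded overlap.

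Now $T_\rho u=0$ on $\Omega(\rho)$, so \eqref{T1} gives $k^2M(\rho)\le\frac12E(\Lambda\rho)$ if $c_0$ is small. A cube of $\mathcal W$ that meets $\Omega(\Lambda\rho)$ has side at most $1/k$, and so $k^2\int_Qu^2\le\frac12\int_Q|\nabla u|^2$. On the other cubes $k^2\int_Qu^2\le\int_Q|\nabla u|^2$. Adding these inequalities gives $k^2\|u\|^2\le\|\nabla u\|^2$. By the min-max principle, the spectrum is discrete and \eqref{W1} holds.

Since $|\Omega|\ge c$, the remaining assertions follow by letting $k$ tend to $\sqrt{\nu_n}$ from both sides. The indices with $\nu_n\le1$ are bounded in number and only affect the constants.
\end{proof}

\section{Reduction to boundary layers and to traps}\label{s:red}
\subsection{A lemma for the upper bounds}
Let $u_1,u_2,\dots$ be orthonormal eigenfunctions of $\Omega_b$, and let $S_n$ be the span of the first $n$.

\begin{lem}\label{abs}
Let $k^2\ge\nu_n^b$, let $T:S_n\to V(\Omega_a)$ be linear, and let $p$ be a quadratic form on $S_n$ with $0\le p(u)\le\frac12\|u\|^2$. Assume that for every $u\in S_n$
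$$
\int_{\Omega_a}|\nabla Tu|^2\le\|\nabla u\|^2+k^2p(u),\qquad\int_{\Omega_a}|Tu|^2\ge\|u\|^2-p(u).
$$
Then
$$
\nu_n^a-\nu_n^b\le4k^2\max_{\|u\|=1}p(u),\qquad\sum_{j=1}^n(\nu_j^a-\nu_j^b)_+\le4k^2\sum_{j=1}^np(u_j).
$$
\end{lem}

\begin{proof}
The map $T$ is injective. If $\|u\|=1$, the Rayleigh quotient of $Tu$ is at most
$$
\frac{\|\nabla u\|^2+k^2p(u)}{1-p(u)}\le\|\nabla u\|^2+4k^2p(u).
$$
Let $\tilde\nu_1\le\dots\le\tilde\nu_n$ be the eigenvalues on $S_n$ of the form on the right. By the min-max principle, $\tilde\nu_j\ge\max\{\nu_j^a,\nu_j^b\}$. It remains to observe that $\tilde\nu_n\le\nu_n^b+4k^2\max p$ and that, taking traces, $\sum_j(\tilde\nu_j-\nu_j^b)=4k^2\sum_jp(u_j)$.
\end{proof}

\subsection{A lemma for the lower bounds}
For $0<\eta<1$, an \emph{$\eta$-deformation} is a smooth diffeomorphism $\Psi$ of $\R^N$ such that $\Psi$ and $\Psi^{-1}$ are $(1+\eta)$-Lipschitz.

\begin{defin}\label{trap}
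A boundary condition admits $\eta$-traps if there are $c_1,C_1>0$ with the following property. For every large $\kappa_0$ there are a number $\kappa\in[\kappa_0,C_1\kappa_0]$, an $\eta$-deformation $\Psi$ and a function $u\ne0$ such that:
\begin{itemize}
\item $u$ is smooth on the closure of $\Psi(\HH)$ and satisfies the boundary condition;
\item outside a compact subset of $B(0,1)$, $\Psi$ is the identity and $u$ vanishes;
\item $\|\Delta u+\kappa^2u\|\le e^{-c_1\kappa}\|u\|$ in $L^2(\Psi(\HH))$.
\end{itemize}
\end{defin}

By scaling, $B(0,1)$ may be replaced by any fixed ball centred at the origin. From now on $\Omega_*$ is a fixed smooth bounded convex domain that agrees with $\HH$ in $B(0,2)$.

\begin{lem}\label{cluster}
Assume that the boundary condition admits $\eta$-traps. There are $c,m_0,R>0$ such that for all $m\ge m_0$ and $\delta\in\,]0,1]$ we can find $n\in[m,2m]$ and two $\eta$-deformations $\Psi_a,\Psi_b$ with the following property: the domains $\Omega_a=\Psi_a(\Omega_*)$ and $\Omega_b=\Psi_b(\Omega_*)$ lie in $B(0,R)$ and satisfy \eqref{close} and \eqref{below}. If the traps satisfy $|D\Psi-I|\le\eta$, then so do $\Psi_a$ and $\Psi_b$.
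\end{lem}

\begin{proof}
It is enough to obtain each of the two terms in \eqref{below} separately. For the term $\delta$, compare $\Omega_*$ with $(1+c\delta)\Omega_*$, where $c$ is small, and take $n=m$. We turn to the second term.

\step1 We construct a path of domains. Define $k$ by $c_N|\Omega_*|k^N=3m/2$, and take a trap $(\kappa,\Psi,u)$ with $\kappa_0=2c_1^{-1}\log k$. Then $\kappa\approx\log k$ and $e^{-c_1\kappa}\le k^{-2}$. Choose points $x_1,\dots,x_J\in\partial\HH\cap B(0,1)$ such that the balls $B(x_j,\kappa/k)$ are disjoint and
$$
J\ge c\,(k/\log k)^{N-1}.
$$
For $t\in[0,1]$ put $r(t):=\kappa/(k+t)$, and define
$$
\Psi_t(x):=x_j+r(t)\,\Psi\Big(\frac{x-x_j}{r(t)}\Big)\ \text{ in }B(x_j,\kappa/k),\qquad\Psi_t(x):=x\ \text{ elsewhere}.
$$
The differential of $\Psi_t$ takes the same values as that of $\Psi$, so $\Psi_t$ is an $\eta$-deformation. Let $\Omega_t:=\Psi_t(\Omega_*)$. The derivative of $r\Psi(x/r)$ with respect to $r$ is bounded by $3$. Hence
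\begin{equation}\label{move}
\sup|\Psi_t-\Psi_s|\le3\kappa k^{-2}|t-s| ,
\end{equation}
and the same quantity bounds $d_H(\Omega_t,\Omega_s)$ and $d_H(\Omega_t^c,\Omega_s^c)$.

\step2 We locate a cluster of eigenvalues. The $J$ rescaled copies of $u$ have disjoint supports and belong to the domain of the Laplacian of $\Omega_t$. Every $v$ in their span satisfies
$$
\|\Delta v+(k+t)^2v\|\le r(t)^{-2}k^{-2}\|v\|\le\|v\|.
$$
By the spectral theorem, at least $J$ eigenvalues of $\Omega_t$ lie within distance $1$ of $(k+t)^2$. Put $f_n(t):=\nu_n(\Omega_t)^{1/2}$. For each $t$, the set
$$
I_t:=\{n:\ |f_n(t)-k-t|\le1/k\}
$$
thus has at least $J$ elements.

\step3 We show that these sets must overlap. The domains $\Omega_t$ are $2$-bi-Lipschitz images of $\Omega_*$. So Proposition \ref{weyl} applies to them with $\alpha=1$, and with constants independent of $k$ and $t$. Also, $|\Omega_t\triangle\Omega_*|\le C\kappa/k$. By \eqref{W1}, every $n\in\bigcup_tI_t$ satisfies
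$$
|n-3m/2|\le Ck^{N-1}\log k .
$$
In particular $n\in[m,2m]$ if $m$ is large. Moreover, $\bigcup_tI_t$ has at most $PJ$ elements for some integer $1\le P\le C(\log k)^N$. The $P+1$ sets $I_0,I_{1/P},\dots,I_1$ therefore cannot be pairwise disjoint. We obtain $t<t'$ with $t'-t\ge1/P$, and an index $n\in I_t\cap I_{t'}$. For large $k$,
\begin{equation}\label{incr}
f_n(t')-f_n(t)\ge t'-t-2/k\ge(t'-t)/2 .
\end{equation}

\step4 We select the two domains. Let $h_0:=\min\{1/P,\ \delta k^2/3\kappa\}$, and split $[t,t']$ into equal intervals of length between $h_0/2$ and $h_0$. By \eqref{incr}, $f_n$ increases by at least $h_0/4$ across one of them. Let $\Omega_a$ and $\Omega_b$ correspond to its endpoints. They satisfy \eqref{close} by \eqref{move}. Since $f_n\ge ck$ on $[0,1]$ by Proposition \ref{weyl},
$$
|\nu_n^a-\nu_n^b|\ge ckh_0\ge c\,k^2(\log k)^{-N}\min\{\delta k,\,k^{-1}\}.
$$
As $k\approx n^{1/N}$, this is the second term in \eqref{below}.
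\end{proof}

\section{Stability estimates for Dirichlet and Neumann eigenvalues}\label{s:up}
\subsection{Decay in the boundary layer}

\begin{prop}\label{decay}
Let $\Omega$ be a $(K,r_0)$-NTA domain. There is $\alpha=\alpha(N,K)\in\,]0,\sigma[$ such that every $u$ in the domain of the Dirichlet or of the Neumann Laplacian satisfies, for $0<s\le r\le r_0$,
\begin{equation}\label{e:decay}
E(s)\le C(s/r)^\alpha\big(E(r)+r^2G(r)\big),\qquad M(s)\le C(s/r)^\alpha\big(M(r)+r^2E(r)\big).
\end{equation}
If $\Omega$ is $(\varepsilon,r_0)$-Reifenberg-flat, any $\alpha<1$ is admissible provided $\varepsilon\le\varepsilon(N,\alpha)$.
\end{prop}

\begin{proof}
Let $\Phi$ be nondecreasing, and suppose that $\Phi(qt)\le q^\alpha\Phi(t)+Bt^2$ for some $q\in\,]0,1[$ and all $t\le r$. Since $\alpha<2$, iteration gives $\Phi(s)\le C(s/r)^\alpha(\Phi(r)+Br^2)$. So each estimate reduces to a single step.

For $M$, this step is \eqref{T3} with $t=\Lambda\rho$ and $s=qt$, for any $\alpha<\sigma$ and $q$ small. In the flat case we take $\sigma=(1+\alpha)/2$. It remains to treat $E$. Put $F:=-\Delta u$ and let $\rho\le r_0/\Lambda$.

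\step1 We consider NTA domains. The function $u-T_\rho u$ belongs to $V(\Omega)$ and vanishes outside $\Omega(3\rho)$. Using it as a test function gives
$$
E(3\rho)=\int_{\Omega(3\rho)}\nabla u\cdot\nabla T_\rho u+\int_{\Omega(3\rho)}F(u-T_\rho u).
$$
By Young's inequality, \eqref{T1} and \eqref{T2},
$$
E(\tau\rho)\le E(3\rho)\le C_0\big(E(\Lambda\rho)-E(\tau\rho)+\tau^\sigma E(\tau\rho)\big)+\tfrac14E(\Lambda\rho)+C\rho^2G(3\rho),
$$
with $C_0=C_0(N,K)$. Fix $\tau$ so that $C_0\tau^\sigma\le1/2$. Then
$$
(C_0+\tfrac12)E(\tau\rho)\le(C_0+\tfrac14)E(\Lambda\rho)+C\rho^2G(\Lambda\rho).
$$
This is the required step, with $q=\tau/\Lambda$ and $\alpha$ small.

\step2 We consider flat domains. Assume $\varepsilon\le1/600$, so that $K$ is absolute. The constants in this step depend only on $N$. Fix $z\in\partial\Omega$ and put $h:=64\varepsilon\rho\le\rho/9$. By Proposition \ref{geom} there is a unit vector $e$ such that, within $B(z,8\rho)$,
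$$
\{(x-z)\cdot e\ge h/4\}\subseteq\Omega\subseteq\{(x-z)\cdot e>-h/4\}.
$$
It follows that translation by $he$ maps $\overline\Omega\cap B(z,6\rho)$ into $\Omega$, and that the set $U:=\Omega(h/4)\cap B(z,3\rho)$ does not meet $\overline\Omega+he$.

Let $\zeta(x):=\min\{1,(4-|x-z|/\rho)_+\}$. In the Neumann case put $w(x):=u(x+he)$. In the Dirichlet case extend $u$ by zero and put $w(x):=u(x-he)$. In both cases $\zeta(w-u)\in V(\Omega)$, and using it as a test function gives
\begin{equation}\label{transl}
\int_\Omega\zeta\big(|\nabla u|^2-|\nabla w|^2+|\nabla w-\nabla u|^2\big)=2\int_\Omega(\nabla u\cdot\nabla\zeta-\zeta F)(w-u).
\end{equation}
Let $Y:=\int_{\Omega\cap B(z,\Lambda\rho)}|\nabla u|^2$. We claim that the left-hand side of \eqref{transl} is at least $\int_U|\nabla u|^2-(h/\rho)Y$. To see this, change variables in $\int_\Omega\zeta|\nabla w|^2$ and note that translation changes $\zeta$ by at most $h/\rho$. In the Neumann case we get
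$$
\int_\Omega\zeta|\nabla w|^2\le\int_{\Omega\setminus U}\zeta|\nabla u|^2+(h/\rho)Y,
$$
which proves the claim. In the Dirichlet case we get the same inequality with $\Omega$ in place of $\Omega\setminus U$. There $w=0$ on $U$, so the third term in \eqref{transl} supplies $\int_U|\nabla u|^2$.

Next we show that
\begin{equation}\label{diffq}
\int_{\Omega\cap B(z,4\rho)}|w-u|^2\le Ch^2Y .
\end{equation}
In the Dirichlet case this follows by integrating along segments, and the same argument covers the points with $d(x)>h$ in the Neumann case. The other points are covered by balls $B(z',3h)$, where $z'$ ranges over a maximal $h$-separated subset of $\partial\Omega\cap B(z,5\rho)$. For $x$ in such a ball, both $x$ and $x+he$ belong to $\Omega\cap B(z',8h)$. We apply \eqref{P1} at the scale $h$ and sum over $z'$, which proves \eqref{diffq}.

Combining \eqref{transl} and \eqref{diffq}, we get
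$$
\int_U|\nabla u|^2\le C\varepsilon\Big(Y+\rho^2\int_{\Omega\cap B(z,4\rho)}F^2\Big).
$$
Summing over $z=z_i$ gives $E(16\varepsilon\rho)\le C\varepsilon\big(E(\Lambda\rho)+\rho^2G(\Lambda\rho)\big)$. This is the required step with $q=16\varepsilon/\Lambda$, once we fix $\varepsilon=\varepsilon(N,\alpha)$ so small that $C\varepsilon\le q^\alpha$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{upper}}
\begin{proof}[Proof of Theorem \ref{upper}]
Let $\alpha$ be as in Proposition \ref{decay}. Layers and distances refer to $\Omega_b$. By \eqref{close},
\begin{equation}\label{incl}
\{x\in\Omega_b:\ d(x)>\delta\}\subseteq\Omega_a\subseteq\Omega_b\cup\{d\le\delta\}.
\end{equation}

\step1 We treat low frequencies. Let $k^2:=1+\nu_n^b$ and assume that $\delta k\le c_0$, with $c_0$ small. Let $Tu$ be the restriction of $T_{2\delta}u$ to $\Omega_a$. By \eqref{incl} it belongs to $V(\Omega_a)$ and coincides with $u$ on $\Omega_b\setminus\Omega_b(6\delta)$. By \eqref{T2}, the two inequalities required in Lemma \ref{abs} hold with
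$$
p(u):=C\big(M(2\Lambda\delta)+k^{-2}E(2\Lambda\delta)\big).
$$
Proposition \ref{decay} with $r=r_0/k$ gives, for $u\in S_n$,
\begin{equation}\label{pu}
p(u)\le C(\delta k)^\alpha\big(M(1/k)+k^{-2}E(1/k)+k^{-4}G(1/k)\big)\le C(\delta k)^\alpha\|u\|^2 .
\end{equation}
We apply Lemma \ref{abs}, and then exchange the two domains. The result is
\begin{equation}\label{low}
|\nu_n^a-\nu_n^b|\le Cn^{2/N}(\delta n^{1/N})^\alpha .
\end{equation}
If $\delta n^{1/N}$ is not small, \eqref{low} still holds, because both eigenvalues are at most $Cn^{2/N}$.

\step2 We treat high frequencies. By Lemma \ref{meas}, \eqref{incl} and symmetry, $|\Omega_a\triangle\Omega_b|\le C\delta^\alpha$. So \eqref{W2} gives
$$
|\nu_n^a-\nu_n^b|\le Cn^{2/N}(\delta^\alpha+n^{-\alpha/N}).
$$
Together with \eqref{low} this proves \eqref{each}.

\step3 We prove \eqref{mean}. Now let $k^2:=1+\nu_{2n}^b$. If $\delta k>c_0$, then $\omega(\delta,j)\le C\delta$ for $j\ge n$, and \eqref{mean} follows from \eqref{each}. Otherwise we apply Step 1 on $S_{2n}$.

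Let $M_j$ and $E_j$ be the layer integrals of $u_j$, for $j\le2n$. Testing the equation with $\zeta^2u_j$, where $\zeta=\min\{1,(2-kd)_+\}$, gives $E_j(1/k)\le Ck^2M_j(2/k)$. By \eqref{pu},
\begin{equation}\label{puj}
p(u_j)\le C(\delta k)^\alpha M_j(2/k).
\end{equation}
We use \eqref{T3} with $s=\rho=c_2/k$. For $c_2$ small its last term is at most $\frac12M_j(2/k)$, and hence
$$
M_j(2/k)\le C\int_{\Omega_b(2/k)\cap\{d\ge\rho/2K\}}u_j^2 .
$$
If $x\in\Omega_b$ and $d(x)\ge\rho/2K$, interior elliptic estimates give, for all $u\in S_{2n}$,
$$
u(x)^2\le Ck^N\sum_{l=0}^Nk^{-4l}\|\Delta^lu\|^2\le Ck^N\|u\|^2.
$$
Equivalently, $\sum_{j\le2n}u_j(x)^2\le Ck^N$. Therefore $\sum_{j\le2n}M_j(2/k)\le Ck^N|\Omega_b(2/k)|\le Ck^{N-\alpha}$. By \eqref{puj} and Lemma \ref{abs},
$$
\sum_{j\le2n}(\nu_j^a-\nu_j^b)_+\le Ck^{N+2}\delta^\alpha .
$$
Exchanging the two domains gives \eqref{mean}.
\end{proof}

\subsection{The Lipschitz case}
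\begin{proof}[Proof of \eqref{lipD} and \eqref{lipN}]
Take the functions $\theta_i$ of Section \ref{s:pre} for $\Omega_b$, with $\rho=r_0/8$. Let $\xi_i$ be the upward unit vector of the graph representation at $z_i$, and put
$$
\Phi_t(x):=x+t\sum_{i\ge1}\theta_i(x)\xi_i .
$$
For small $t>0$ this is a $(1+Ct)$-bi-Lipschitz map of $\R^N$, and
\begin{equation}\label{push}
B(\Phi_t(x),c_3t)\subseteq\Omega_b\qquad\text{for }x\in\overline{\Omega_b}.
\end{equation}
This is clear if $d(x)>\rho$. If $d(x)\le\rho$, perform the translations by $t\theta_i(x)\xi_i$ one after the other. Each of them keeps the point in $\overline{\Omega_b}$, and we can leave to the end one for which $\theta_i(x)\ge c$.

We may assume that $\delta$ is small. Take $t=3\delta/c_3$. By \eqref{incl} and \eqref{push}, $\Phi_t(\Omega_b)\subseteq\Omega_a$. So $\lambda_n^a\le(1+C\delta)\lambda_n^b$, and \eqref{lipD} follows by symmetry.

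For the Neumann problem, let $u\in H^1(\Omega_b)$ and let $s$ be small. Differentiating in $s$ gives the first of the following inequalities, and \eqref{push} gives the second:
$$
\|u\|^2-Cs\|u\|\|\nabla u\|\le\int_{\Omega_b}(u\circ\Phi_s)^2\le(1+Cs)\big(\|u\|^2-M(c_3s)\big).
$$
Hence $M(s)\le Csk\|u\|^2$ for $u\in S_n$, where $k^2=1+\mu_n^b$. Moreover,
$$
\Omega_b\setminus\Omega_b(t+2\delta)\subseteq\Phi_t(\Omega_a)\subseteq\Omega_b .
$$
If $\delta k$ is small, Lemma \ref{abs} thus applies with $Tu=u\circ\Phi_t$ and $p(u)=C\delta k\|u\|^2$. This gives \eqref{low} with $\alpha=1$. Lipschitz domains are NTA and satisfy $|\Omega(s)|\le Cs$, so \eqref{W2} also holds with $\alpha=1$. The two estimates together yield \eqref{lipN}.
\end{proof}

\section{Traps in Reifenberg-flat domains}\label{s:reif}
In this section we write $x=(x_1,y)$ with $y\in\R^{N-1}$. We consider the ellipsoid $\mathcal E:=\{x_1^2+|y|^2/2<1\}$ and its shortest axis $\Sigma:=[-e_1,e_1]$.

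\subsection{Bouncing ball modes}
The next construction is classical \cite{KR,BCGLL}. We give the proof because we need both boundary conditions, all dimensions, and the spacing of the frequencies.

\begin{lem}\label{bounce}
Fix a boundary condition and a neighbourhood $\mathcal U$ of $\Sigma$. There are $c,C>0$ such that, for $\kappa_0$ large, we can find $\kappa\in[\kappa_0,\kappa_0+C]$ and a nonzero $u\in C^\infty(\overline{\mathcal E})$ with the following properties: $u$ is supported in $\mathcal U$, it satisfies the boundary condition, and $\|\Delta u+\kappa^2u\|\le e^{-c\kappa}\|u\|$.
\end{lem}

\begin{proof}
\step1 We separate variables. Write the points of the unit sphere $\mathbb S\subseteq\R^N$ as $(t,\xi)$, with $t\in[-1,1]$. The map
$$
(s,(t,\xi))\mapsto\big(st,\sqrt{1+s^2}\,\xi\big)
$$
is a diffeomorphism from $\R\times(\mathbb S\cap\{t>0\})$ onto a neighbourhood of the $x_1$-axis. In these coordinates $\mathcal E$ is $\{|s|<1\}$ and $\Sigma$ is $\{|s|\le1,\ t=1\}$. The $s$-curves are orthogonal to the level sets of $s$. On functions of $s$ and $t$ we have
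\begin{equation}\label{sep}
(s^2+t^2)(\Delta+\kappa^2)=\big[(1+s^2)\partial_s^2+(N-1)s\partial_s+\kappa^2(1+s^2)\big]+\big[\Delta_{\mathbb S}-\kappa^2(1-t^2)\big].
\end{equation}
Both facts follow from the identity $x_1+i|y|=\sinh(a+ib)$, where $s=\sinh a$ and $t=\cos b$.

\step2 We choose the angular factor. Let $g$ be the normalized positive ground state of $-\Delta_{\mathbb S}+\kappa^2(1-t^2)$ on $\mathbb S$, and let $\beta_\kappa$ be its eigenvalue. By uniqueness, $g$ depends only on $t$ and is even. The eigenvalue is continuous in $\kappa$, and a test function on a cap of radius $\kappa^{-1/2}$ around a pole gives $0\le\beta_\kappa\le C\kappa$.

Let $\phi:=\kappa(1-t^2)/4$, so that $|\nabla\phi|^2\le\kappa^2(1-t^2)/4$. Testing the equation with $e^{2\phi}g$ gives Agmon's identity
$$
\int_{\mathbb S}|\nabla(e^\phi g)|^2+\big(\kappa^2(1-t^2)-|\nabla\phi|^2-\beta_\kappa\big)e^{2\phi}g^2=0 .
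$$
The bracket is at least $(3\phi-C)\kappa$, so it exceeds $\kappa$ except where $\phi$ is bounded. Therefore
\begin{equation}\label{agmon}
\int_{\mathbb S}e^{2\phi}(g^2+|\nabla g|^2)\le C\kappa^2 .
\end{equation}

\step3 We choose the frequency. Let $f$ be the even solution of
$$
(1+s^2)f''+(N-1)sf'+\big(\kappa^2(1+s^2)-\beta_\kappa\big)f=0,\qquad f(0)=1 .
$$
The function $\tilde f=(1+s^2)^{(N-1)/4}f$ solves $\tilde f''+(\kappa^2+O(\kappa))\tilde f=0$ on $[0,1]$. By Sturm's comparison theorem it has $\kappa/\pi+O(1)$ zeros there. So the Pr\"ufer angle of $(f,f')$ at $s=1$ equals $\kappa+O(1)$, and it is continuous in $\kappa$. Hence $[\kappa_0,\kappa_0+C]$ contains a value of $\kappa$ with $f(1)=0$ and one with $f'(1)=0$. We take the one that matches the boundary condition.

\step4 We cut off. Choose $t_0\in\,]1/2,1[$ so that $\{|s|\le1,\ t\ge t_0\}\subseteq\mathcal U$. Let $\chi(t)$ be smooth, equal to $1$ near $t=1$ and to $0$ for $t\le t_0$. The function $u:=f(s)\chi(t)g(t)$ satisfies the boundary condition, and by \eqref{sep}
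$$
(s^2+t^2)(\Delta u+\kappa^2u)=f\,(2\nabla\chi\cdot\nabla g+g\Delta_{\mathbb S}\chi).
$$
On the support of $u$, both $s^2+t^2$ and the Jacobian of the coordinates are bounded above and below. On the support of $\nabla\chi$ we have $\phi\ge c\kappa$. So \eqref{agmon} gives $\|\Delta u+\kappa^2u\|\le C\kappa e^{-c\kappa}\|f\|_{L^2(-1,1)}$. Since $g$ is even, \eqref{agmon} also gives $\int_{\mathbb S}\chi^2g^2\to1/2$, and so $\|u\|\ge c\|f\|_{L^2(-1,1)}$. The lemma follows.
\end{proof}

\subsection{Two facing mirrors in an almost flat boundary}
The function of Lemma \ref{bounce} only sees two small pieces of $\partial\mathcal E$. Their normals are opposite, and yet both pieces fit into an arbitrarily flat boundary.

\begin{lem}\label{mirrors}
For every $\eta\in\,]0,1[$ there is an $\eta$-deformation $\Psi$, equal to the identity outside a compact set, such that $\Psi(\HH)$ agrees with $\mathcal E$ in a neighbourhood of $\Sigma$.
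\end{lem}

\begin{proof}
We compose three compactly supported deformations, each with bi-Lipschitz constant as close to $1$ as we wish. Let $\Sigma^\circ$ be $\Sigma$ without its endpoints, and let $\zeta\in C_c^\infty(\R)$ be equal to $1$ near $0$.

\step1 We dig a shallow valley. Choose $h\in C_c^\infty(\partial\HH)$ which is negative on $\Sigma^\circ$ and equals $|x_1|-1$ near $\pm e_1$. For small $\beta>0$, apply the map
$$
x\mapsto x+\beta\,h(x_1,\dots,x_{N-1})\,\zeta(x_N)\,e_N .
$$
The image of $\HH$ is $\{x_N>\beta h\}$, and it contains $\Sigma^\circ$. In two disjoint balls $B(\pm e_1,b)$ it is a half-space whose boundary passes through $\pm e_1$, with inner unit normal $n_\pm$ parallel to $e_N\mp\beta e_1$. The angle $\gamma$ between $n_\pm$ and the direction $\mp e_1$ of the segment is less than $\pi/2$.

\step2 We rotate the two endpoints. Let $\mathcal R_\pm(\vartheta)$ be the rotation by the angle $\vartheta$, in the plane of $e_1$ and $e_N$, that turns $n_\pm$ towards $\mp e_1$. Choose a smooth function $\vartheta(r)$ with values in $[0,\gamma]$, equal to $\gamma$ near $r=0$ and to $0$ for $r\ge b/2$. Since $\int_0dr/r$ diverges, we can make $\sup r|\vartheta'(r)|$ as small as we wish. In the two balls, apply the map
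$$
\pm e_1+w\mapsto\pm e_1+\mathcal R_\pm(\vartheta(|w|))\,w .
$$
Its differential differs from a rotation by at most $\sup r|\vartheta'(r)|$.

For $r<b$, the new domain meets the sphere $\partial B(\pm e_1,r)$ in the open hemisphere with pole in the direction $\mathcal R_\pm(\vartheta(r))n_\pm$. This direction makes the angle $\gamma-\vartheta(r)<\pi/2$ with $\mp e_1$. So the domain still contains $\Sigma^\circ$, and near $\pm e_1$ it now agrees with $\{|x_1|<1\}$.

\step3 We curve the mirrors. Near $\pm e_1$ apply the map
$$
x\mapsto x\mp\big(1-\sqrt{1-|y|^2/2}\big)\,\zeta(|x\mp e_1|/b')\,e_1
$$
with $b'$ small. Its differential is $I+O(b')$, and it fixes the $x_1$-axis pointwise. The final domain contains $\Sigma^\circ$ and agrees with $\mathcal E$ near $\pm e_1$. Hence it agrees with $\mathcal E$ near $\Sigma$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{lower}}
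\begin{proof}[Proof of Theorem \ref{lower}]
By Lemmas \ref{bounce} and \ref{mirrors}, both boundary conditions admit $\eta$-traps for every $\eta$. In view of Lemma \ref{cluster}, we only have to check that $\Psi(\Omega_*)$ is $(\varepsilon,r_0)$-Reifenberg-flat for every $\eta$-deformation $\Psi$, provided $\eta\le\varepsilon$ and $r_0$ are small.

Fix $\varepsilon'>0$. By scaling and the Arzel\`a--Ascoli theorem, the following holds if $\eta\le\eta(N,\varepsilon')$: on every ball $B(z,2r)$, the map $\Psi$ is within $\varepsilon'r$ of an isometry that agrees with it at $z$. If $z\in\partial\Omega_*$, then in that ball $\Omega_*$ coincides with its tangent half-space at $z$ outside a strip of width $Cr^2$. Hence, in $B(\Psi(z),r)$, the domain $\Psi(\Omega_*)$ coincides with a half-space through $\Psi(z)$ outside a strip of width $C(\varepsilon'+r)r$ around the bounding hyperplane. For $\varepsilon'$ and $r_0$ small, this gives both conditions in Definition \ref{defs} b).
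\end{proof}

\section{Neumann traps in Lipschitz domains}\label{s:neu}
The differential of the map in Lemma \ref{mirrors} is close to a rotation, but not to the identity. For the Dirichlet problem this cannot be avoided, by \eqref{lipD} and Lemma \ref{cluster}. For the Neumann problem it can, because a shallow corrugation lowers the frequency of a wave that runs along it.

\subsection{A ring of surface waves}

\begin{lem}\label{ring}
Let $N\ge3$ and $\eta\in\,]0,1[$. The Neumann condition admits $\eta$-traps that satisfy $|D\Psi-I|\le\eta$.
\end{lem}

\begin{proof}
\step1 We define the domain. Write $(x_1,x_2)=(\varrho\cos\varphi,\varrho\sin\varphi)$ and
$$
y=(y',x_N):=(\varrho-1,x_3,\dots,x_N)\in\R^{N-2}\times\R .
$$
Then $|y|$ is the distance from the unit circle of the $(x_1,x_2)$-plane. This circle lies in $\partial\HH$ because $N\ge3$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. For $0<\beta<1\le\ell$ and an integer $j\ge4\ell$, set
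$$
\Psi(x):=x-\frac\beta j\cos(2j\varphi)\,\zeta\Big(\frac{j|y|}\ell\Big)e_N .
$$
We have $|D\Psi-I|\le C\beta$ with an absolute constant. Fix $\beta$ so that $\Psi$ is an $\eta$-deformation with $|D\Psi-I|\le\eta$. Note that $\Psi$ is the identity for $|y|\ge2\ell/j$.

The parameters $\ell$ and $a\in\,]0,1/2]$ will be fixed below, and $j$ is large in terms of them. Let $\mathcal O:=\Psi(\HH)\cap\{|y|<a\}$. This bounded Lipschitz domain is invariant under the reflections
$$
\varphi\mapsto(2l+1)\pi/j-\varphi,\qquad l\in\mathbb Z.
$$
Let $X$ be the space of functions in $H^1(\mathcal O)$ that are odd under all of them. Let $\kappa^2$ be the minimum of the Rayleigh quotient on $X$, and let $v$ be a minimizer with $\|v\|=1$. The reflections commute with the Laplacian, so $v$ is a Neumann eigenfunction of $\mathcal O$.

Functions in $X$ vanish at $2j$ equally spaced values of $\varphi$. The set $\mathcal O':=\mathcal O\cap\{|y|>2\ell/j\}$ is invariant under rotations in $\varphi$. So the one-dimensional Poincar\'e inequality gives
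\begin{equation}\label{barrier}
\int_{\mathcal O'}|\nabla w|^2\ge\frac{j^2}{(1+a)^2}\int_{\mathcal O'}w^2\qquad\text{for }w\in X.
\end{equation}
The same inequality holds for $v\circ\Psi$ on $\HH\cap\{|y|<a\}$, because $\Psi$ preserves $\varphi$. Hence $\kappa\ge cj$.

\step2 We show that $\kappa/j$ stays below $1$. Fix a nonzero function $\psi\in C_c^\infty(\R^{N-2})$ supported in the unit ball, and let
$$
w:=\cos(j\varphi)\,\psi(jy'/\ell)\,\zeta(jx_N/\ell)\in X .
$$
The support of $w$ has measure at most $C(\ell/j)^{N-1}$, and $\varrho=1+O(\ell/j)$ on it. Thus, on this support,
$$
|\nabla w|^2-j^2w^2=j^2\big(-\cos(2j\varphi)\,\psi^2\zeta^2+O(\ell^{-2}+\ell/j)\big).
$$
For $|y'|\le\ell/j$ the domain is given by $x_N>-(\beta/j)\cos(2j\varphi)$. The integral of $\zeta(jx_N/\ell)^2$ over this half-line is a constant plus $(\beta/j)\cos(2j\varphi)$. After integration in $\varphi$ only the second part survives, and we obtain
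\begin{align*}
\int_{\mathcal O}\big(|\nabla w|^2-j^2w^2\big)&\le-\pi\beta j\int\psi(jy'/\ell)^2\varrho\,dy'+Cj^2\Big(\frac\ell j\Big)^{N-1}\Big(\frac1{\ell^2}+\frac\ell j\Big)\\
&\le j^2\Big(\frac\ell j\Big)^{N-1}\Big(-\frac{c\beta}\ell+\frac C{\ell^2}+\frac{C\ell}j\Big).
\end{align*}
Here $c$ and $C$ do not depend on $\ell$, $j$ or $a$. Fix $\ell$ so that $C/\ell\le c\beta/2$. Since $\|w\|^2\le C(\ell/j)^{N-1}$, there is $\gamma>0$, independent of $a$, such that
\begin{equation}\label{slow}
\kappa^2\le(1-3\gamma)j^2\qquad\text{for all large }j .
\end{equation}
Now fix $a$ so that $(1+a)^{-2}\ge1-\gamma$.

\step3 We show that $v$ decays away from the circle. Let $\phi:=\sqrt\gamma\,(j|y|-2\ell)_+$. Then $e^\phi v\in X$, and testing the equation with $e^{2\phi}v$ gives
\begin{equation}\label{agmon2}
\int_{\mathcal O}|\nabla(e^\phi v)|^2=\int_{\mathcal O}(\kappa^2+|\nabla\phi|^2)e^{2\phi}v^2\le j^2+(1-2\gamma)j^2\int_{\mathcal O'}e^{2\phi}v^2 .
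\end{equation}
Here we used \eqref{slow} and the fact that $\phi=0$ outside $\mathcal O'$. By \eqref{barrier}, the left-hand side is at least $(1-\gamma)j^2\int_{\mathcal O'}e^{2\phi}v^2$. So $\int_{\mathcal O'}e^{2\phi}v^2\le1/\gamma$, and \eqref{agmon2} then yields
$$
\int_{\mathcal O}e^{2\phi}(v^2+|\nabla v|^2)\le Cj^2 .
$$

Put $u:=\zeta(3|y|/a)\,v$. Where the cut-off is not constant, the boundary is $\{x_N=0\}$ and the cut-off is even in $x_N$. So $u$ is smooth up to the boundary of $\Psi(\HH)$ and satisfies the Neumann condition. Since $\phi\ge cj$ for $|y|\ge a/3$, for large $j$ we have
$$
\|u\|\ge\tfrac12,\qquad\|\Delta u+\kappa^2u\|\le Cje^{-cj}.
$$
As $cj\le\kappa\le j$ and every large integer $j$ is allowed, the requirements of Definition \ref{trap} hold with the ball $B(0,2)$. A fixed rescaling completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{lip}}
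\begin{proof}[Proof of Theorem \ref{lip}]
The upper bounds were proved in Section \ref{s:up}. For the lower bound, combine Lemmas \ref{cluster} and \ref{ring}. The resulting domains are images of the smooth domain $\Omega_*$ under diffeomorphisms with $|D\Psi-I|\le\eta$. In a ball of radius $r_0$ centred on its boundary, such an image is the epigraph of a function with Lipschitz constant at most $C(\eta+r_0)$. It is therefore $(L,r_0)$-Lipschitz if $\eta$ and $r_0$ are small.
\end{proof}

\end{document}
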